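\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\calR{\mathcal{R}}
\def\calC{\mathcal{C}}
\def\Cgr{\mathcal{C}^{\mathrm{gr}}}
\def\Rpd{\mathcal{R}^{\mathrm{pd}}}
\def\Rl{\mathcal{R}^{\mathrm{pd},\ell}}
\def\Rnew{\mathcal{R}^{\mathrm{new}}}
\def\Rdef{\mathcal{R}^{\mathrm{def}}}
\def\rhob{\bar\rho}
\def\fm{\mathfrak{m}}
\def\fM{\mathfrak{M}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fq{\mathfrak{q}}
\def\fn{\mathfrak{n}}
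\def\fI{\mathfrak{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip 16pt

\title{Pseudo-deformation rings under an arbitrary increase of the ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rhob_0$ be an odd sum of two characters of $G_{\QQ,Np}$ over a finite field of odd characteristic $p$, and let $\ell\nmid Np$ be a prime. We prove the analogue of the theorem of Boston and B\"ockle for the universal pseudo-deformation rings of $\rhob_0$ for $G_{\QQ,N\ell p}$ and $G_{\QQ,Np}$. There is no further hypothesis on $\rhob_0$, $N$ or $\ell$, and we divide neither by $p$ nor by nilpotents. We show that these rings are always Gorenstein and flat over $\ZZ_p$, and that the congruence ideal between them is generated by the adjoint Euler factor at $\ell$. We also compute their complete intersection defect. It vanishes exactly when the universal pseudo-representation arises from a representation, and exactly when one of the two groups of extensions between the characters has dimension one.
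\end{abstract}

\maketitle

\section{Introduction}

Boston \cite{Bos} and B\"ockle \cite{Bo1,Bo2} described what happens to the universal deformation ring of a $2$-dimensional mod $p$ Galois representation when one more prime is allowed to ramify. For a sum of two characters, the ring to consider is the universal pseudo-deformation ring, and Deo \cite{D1} took up the problem for this ring. His main method is to replace the pseudo-representation by a true representation. This requires hypotheses on Galois cohomology, and outside the unobstructed case it describes the ring only modulo nilpotents or modulo $p$. Here we treat the ring itself, for every odd reducible residual representation and every added prime.

Like \cite{D1}, the article falls into two parts. The first decides when pseudo-representations arise from representations and relates this to the singularities of the pseudo-deformation ring. The second compares the rings before and after the ramification is increased.

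\subsection{Pseudo-representations arising from representations}
Let $p$ be an odd prime, $\FF$ a finite field of characteristic $p$ and $W=W(\FF)$. Let $\calC$ be the category of complete Noetherian local $W$-algebras with residue field $\FF$. Let $G$ be a profinite group satisfying Mazur's condition $\Phi_p$ \cite{M}, and let $\rhob_0=\chi_1\oplus\chi_2$ for distinct characters $\chi_1,\chi_2:G\to\FF^\times$. Put $\chi=\chi_1\chi_2^{-1}$, write $h^j=\dim_\FF H^j$, and set
$$k=h^1(G,1),\qquad m=h^1(G,\chi),\qquad n=h^1(G,\chi^{-1}).$$
A \emph{pseudo-deformation} is a deformation of the pseudo-representation $(\tr\rhob_0,\det\rhob_0)$ in the sense of \cite{C}. Let $(t,d):G\to\Rpd$ be the universal one. A non-zero class $x\in H^1(G,\chi^{\pm1})$ defines a non-split representation $\rhob_x$ with a universal deformation ring $\Rdef_{\rhob_x}$, and the trace gives a map $\Psi_x:\Rpd\to\Rdef_{\rhob_x}$.

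\subsubsection{\bf Motivation}
Suppose that $h^1(G,\chi^i)=1$ and $H^2(G,\chi^i)=0$ for some $i\in\{1,-1\}$. Deo \cite[Theorem A]{D1} shows that $\Psi_x$ is an isomorphism on reduced quotients. He shows that it is an isomorphism modulo $p$ if, in addition, $H^2(G,1)=0$ and $h^2(G,\chi^{-i})<h^1(G,\chi^{-i})\le3$. He leaves open which of these hypotheses are needed.

For $G=G_{\QQ,Np}$ and odd $\rhob_0$, he later proved that $\Rpd$ is a complete intersection when $m=1$, $n\le3$, $p\nmid\phi(N)$ and a condition at $p$ holds \cite[Theorem A]{D2}. Zhang \cite{Z} recently proved that all irreducible components of $\Spec\Rpd$ have dimension $4$ and characteristic $0$. That theorem concerns the underlying topological space, so it leaves room for embedded components and $p$-torsion.

\subsubsection{\bf Main results}

\begin{thmA}[see \S\ref{suffsec}]
\label{thma}
Suppose that $h^1(G,\chi^i)=1$ and $H^2(G,\chi^i)=0$ for some $i\in\{1,-1\}$, and let $0\ne x\in H^1(G,\chi^i)$. Then $\Psi_x:\Rpd\to\Rdef_{\rhob_x}$ is an isomorphism. In particular every pseudo-deformation, over every ring in $\calC$, arises from a representation.
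\end{thmA}

\begin{rem}
The hypothesis $H^2(G,\chi^i)=0$ cannot be dropped, even for reduced rings or for $\FF$-algebras (Proposition~\ref{counterprop}).
\end{rem}

For odd representations of $G_{\QQ,Np}$ there is a complete answer. If $R=\Lambda/I$ with $\Lambda$ regular local, the \emph{complete intersection defect} $\cid(R)$ is the minimal number of generators of $I$ minus the height of $I$. It depends only on $R$, and it is zero exactly when $R$ is a complete intersection.

\begin{thmA}[see \S\ref{galgorsec}]
\label{thmb}
Let $N$ be any positive integer prime to $p$, let $G=G_{\QQ,Np}$, and suppose that $\rhob_0$ is odd. Then $\Rpd$ is a Gorenstein ring of dimension $4$, it is flat over $W$, and
$$\cid(\Rpd)=\binom m2\binom n2+(m-1)(n-1).$$
Moreover, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $m=1$ or $n=1$;
\item $\Psi_x$ is an isomorphism for some $x$;
\item every pseudo-deformation arises from a representation;
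\item the pseudo-deformation over $\Rpd/(p,\fm^2)$ arises from a representation, where $\fm$ is the maximal ideal;
\item $\Rpd$ is a complete intersection.
\end{enumerate}
\end{thmA}

\begin{rem}
Theorem D of \cite{D1} gives rings that are not complete intersections, by adding to an unobstructed $\rhob_0$ a suitable prime $\ell$ with $p\,\|\,\ell+1$. They have $m=n=2$, so they are Gorenstein with defect $2$. Our proof of the ring-theoretic assertions uses Zhang's theorem, through the inequality $\dim\Rpd/(p)\le3$. The equivalence of (a)--(d) does not use it.
\end{rem}

\subsection{Level raising}
Let $G=G_{\QQ,Np}$, let $\rhob_0$ be odd and let $\ell\nmid Np$ be a prime. Let $\Rl$ be the universal pseudo-deformation ring for $G_{\QQ,N\ell p}$. The symbols $\Rpd$, $k$, $m$, $n$ continue to refer to $G_{\QQ,Np}$.

\subsubsection{\bf Motivation}
The theorem of Boston and B\"ockle says that the old relations lift, and that the only new relation is the one between Frobenius and tame inertia at $\ell$. Deo's analogue \cite[Theorem B]{D1} assumes, up to exchanging $\chi_1$ and $\chi_2$, that $m=1$, $p\nmid\ell^2-1$ and $\chi^{-1}|_{G_{\QQ_\ell}}=\omega_p$. It describes the reduced ring, and also the ring modulo $p$ when $n\le2$ and $p\nmid\phi(N)$. By Theorem~\ref{thmb}, no reduction to true representations is possible in general. We use graded rings instead.

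\subsubsection{\bf Main results}
Grade $Q=W[T_1,\dots,T_r,b_1,\dots,b_m,c_1,\dots,c_n]$ by $\deg T_i=0$, $\deg b_i=1$ and $\deg c_j=-1$. Let $\widehat Q_0$ be the completion of its degree $0$ part at $\fq=(p,T_1,\dots,T_r,b_ic_j)$, and put
$$P(r,m,n)=Q\otimes_{Q_0}\widehat Q_0.$$
The degree $0$ part of this ring is $W[[T_1,\dots,T_r,X]]/I_2(X)$, where $X=(b_ic_j)$ and $I_2(X)$ is the ideal of $2\times2$ minors.

Let $P=P(2k,m,n)$. Let $P'=P(2k+2,m+1,n+1)$ have the variables of $P$ together with the entries of a matrix $U=(u_{ij})_{1\le i,j\le 2}$, where $\deg u_{ij}=j-i$.

\begin{thmA}[see \S\ref{pressec} and \S\ref{tamesec}]
\label{thmc}
Let $\ell\nmid Np$ be any prime.
\begin{enumerate}
\item There are an invertible $2\times2$ matrix $\Phi$ over $P'$, with $\deg\Phi_{ij}=j-i$, and a sequence $\mathbf r$ in $P'$, made of $2k-2$, $m-1$ and $n-1$ elements of degrees $0$, $1$ and $-1$, such that
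$$\Rl\simeq\Bigl(P'\big/\bigl(\mathbf r,\ \Phi(1+U)\Phi^{-1}-(1+U)^\ell\bigr)\Bigr)_0,\qquad \Rpd\simeq\bigl(P/(\mathbf r\bmod U)\bigr)_0.$$
\item If $m=1$, $p\nmid\ell^2-1$ and $\chi^{-1}|_{G_{\QQ_\ell}}=\omega_p$, then, with $a=2k+n$,
\begin{align*}
\Rl&\simeq W[[X_1,\dots,X_a,X]]/(r_1,\dots,r_{a-3},X(\varphi-\ell)),\\
\Rpd&\simeq W[[X_1,\dots,X_a]]/(\bar r_1,\dots,\bar r_{a-3})
\end{align*}
for some power series $r_i$ and $\varphi$, where $\bar r_i=r_i\bmod X$.
\end{enumerate}
\end{thmA}

\begin{rem}
Formula \eqref{degzero} turns part (1) into an ordinary presentation. Part (2) contains both parts of \cite[Theorem B]{D1}. Since $N$ is arbitrary, part (1) can be applied repeatedly to add any finite set of primes.
\end{rem}

The factorization $X(\varphi-\ell)$ has an intrinsic form which holds for every $\ell$. Let $\fI$ be the kernel of the surjection $\Rl\to\Rpd$, and put
$$\eta_\ell=(\ell-1)^2\left((\ell+1)^2-\ell\,\frac{t(\Frob_\ell)^2}{d(\Frob_\ell)}\right)\in\Rpd.$$

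\begin{thmA}[see \S\ref{congsec}]
\label{thmd}
For every prime $\ell\nmid Np$, the element $\eta_\ell$ has a lift $\tilde\eta_\ell\in\Rl$ such that
$$\Ann(\fI)=(\tilde\eta_\ell)\qquad\text{and}\qquad\Ann(\tilde\eta_\ell)=\fI.$$
Put $\Rnew=\Rl/(\tilde\eta_\ell)$. Then:
\begin{enumerate}
\item $\Rl\to\Rpd$ is an isomorphism if and only if $p\nmid\ell-1$ and $\chi|_{G_{\QQ_\ell}}\ne\omega_p^{\pm1}$.
\item In all other cases $\Rnew$ is Cohen--Macaulay of dimension $4$ and flat over $W$.
\item If $\chi|_{G_{\QQ_p}}\neq\omega_p^{\pm1}$, then $\Rl\simeq\Rpd\times_{\Rpd/(\eta_\ell)}\Rnew$.
\end{enumerate}
\end{thmA}

\begin{rem}
Up to a unit, $\eta_\ell$ is the inverse of the Euler factor at $\ell$ of the adjoint $L$-function at $1$. This factor is familiar from the change of level for non-Eisenstein Hecke algebras \cite[Chapter 2]{Wi}; see \cite{IKM} for related computations with local deformation rings. The hypothesis in (3) serves only to show that $\eta_\ell$ is not a zero-divisor. We do not prove this when $\chi|_{G_{\QQ_p}}=\omega_p^{\pm1}$.
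\end{rem}

Finally we sharpen the explicit results of \cite{D1}. As there, $\rhob_0$ is called \emph{unobstructed} if $m=n=1$. For odd $j$, put
$$h_j(z)=\sum_{i=0}^{(j-1)/2}\binom j{2i+1}z^i(1+z)^{(j-1)/2-i}.$$

\begin{thmA}[see \S\ref{unobssec} and \S\ref{minussec}]
\label{thme}
Suppose that $\rhob_0$ is unobstructed, $p\nmid\phi(N)$, and $\chi^i|_{G_{\QQ_\ell}}=\omega_p$ for some $i\in\{1,-1\}$.
\begin{enumerate}
\item If $p\nmid\ell^2-1$, then $\Rl\simeq W[[X_1,X_2,X_3,X_4]]/(X_2X_4)$ if and only if $\eta_\ell\notin(p,\fm^2)$.
\item If $p^s\,\|\,\ell+1$ with $s\ge1$, then for some power series $F$,
$$\Rl\simeq\frac{W[[T_1,T_2,Z,X_1,X_2,X_3]]}{\bigl(X_1X_2-ZX_3,\ FX_1,\ FX_3,\ (F-h_{p^s}(X_3))X_2,\ h_{p^s}(X_3)X_3\bigr)}.$$
If $s=1$, one can take $F=T_2$, and $\Rl$ is reduced with exactly four minimal primes.
\end{enumerate}
\end{thmA}

\begin{rem}
Deo obtains the ring in (1) when $p^2\nmid\ell^{p-1}-1$ \cite[Theorem C]{D1}. Proposition~\ref{densprop} shows that this condition is not necessary, and also that it cannot simply be omitted. In (2) with $s=1$, dividing by $p$ and by the nilradical gives back the ring of \cite[Theorem D]{D1}.
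\end{rem}

\subsection{Outline of the proofs}
We work with representations whose upper right and lower left entries have degrees $1$ and $-1$ in a graded ring. There is a universal such ring $S$, and $S_0=\Rpd$. This is a form of the ring of adapted representations of Bella\"iche and Chenevier \cite[\S1.3]{BC}; it is used for $G_{\QQ_p}$ in \cite{JNWE}. Mazur's obstruction theory applies to $S$ one degree at a time. The resulting presentation of $\Rpd$ is an integral version of the one found in characteristic $p$ by Wang-Erickson \cite[Theorem 3.3.1]{WE}. Theorem~\ref{thma} follows from it, and Theorem~\ref{thmc} follows from a local-to-global count of relations in the manner of \cite{Bo2}.

The relations of $S$ do not in general form a regular sequence (Remark~\ref{bigrem}). The main observation is that the degree $0$ part of their Koszul complex is nevertheless a resolution. Because $\chi$ is odd, there are $m-1$ relations of degree $1$ and $n-1$ of degree $-1$. So only the modules $P_j$ with $-m<j<n$ occur in that complex. These are maximal Cohen--Macaulay $P_0$-modules, as is known from the study of Segre products and torus invariants \cite{GW,St}, and duality permutes them. The complex is then a self-dual resolution of $\Rpd$, which gives the Gorenstein property. Comparing the resolutions at levels $N$ and $N\ell$, as in the theory of linkage \cite{PS}, gives Theorem~\ref{thmd}.

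\subsection{Wayfinding}
The ring $S$ and its obstruction theory are set up in \S\ref{prelimsec}. We compare pseudo-representations with representations in \S\ref{repsec}. The commutative algebra and the proof of Theorem~\ref{thmb} are in \S\ref{gorsec}. Theorems~\ref{thmc}, \ref{thmd} and \ref{thme} are proved in \S\ref{ramsec}.

\subsection{Notations and conventions}
Representations and cohomology are continuous. The group $G_{\QQ,Np}$ is the Galois group of the maximal extension of $\QQ$ unramified outside $Np\infty$. For each prime $q$ we fix a map from $G_{\QQ_q}$ to it. We write $I_q$ for inertia, $\Frob_q$ for an arithmetic Frobenius and $\omega_p$ for the mod $p$ cyclotomic character. A matrix listed among the generators of an ideal stands for its entries. As $p$ is odd, a pseudo-deformation is determined by its trace.

\section{Preliminaries}
\label{prelimsec}

Until \S\ref{galsubsec}, the group $G$ is any profinite group satisfying $\Phi_p$.

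\subsection{Graded rings}
Let $\Cgr$ be the category of $\ZZ$-graded commutative $W$-algebras $A=\bigoplus A_j$ such that $A_0\in\calC$, the ring $A$ is finitely generated over $A_0$, and $A_jA_{-j}\subset\fm_{A_0}$ for $j\ne0$. Morphisms preserve degrees. Such a ring is Noetherian, and each $A_j$ is a finite $A_0$-module, hence compact. Every homogeneous element outside the ideal
$$\fM_A=\fm_{A_0}\oplus\bigoplus_{j\neq0}A_j$$
is a unit. So Nakayama's lemma holds for finitely generated graded $A$-modules.

The rings $P(r,m,n)$ are free objects: a morphism to $A$ is the same as a choice of images in $\fM_A$, of the right degrees, for the variables. Regard $b$ as a column and $c$ as a row, so that $X=bc$. Lists of elements of degrees $1$ and $-1$ in $P=P(r,m,n)$ can be written as $\alpha b$ and $c\beta$, with matrices $\alpha,\beta$ over $P_0$. If $\mathbf f_0$ is a list of elements of degree $0$, then
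\begin{equation}
\label{degzero}
\bigl(P/(\mathbf f_0,\alpha b,c\beta)\bigr)_0=W[[T_1,\dots,T_r,X]]/(I_2(X),\mathbf f_0,\alpha X,X\beta).
\end{equation}

Let $\tan_j(A)$ be the space of morphisms $A\to\FF[\epsilon]/(\epsilon^2)$, where $\deg\epsilon=j$. It is dual to the degree $j$ part of $\fM_A/(p,\fM_A^2)$.

\begin{lem}
\label{surjlem}
A morphism $\pi:A\to A'$ in $\Cgr$ is surjective if $\pi(\fM_A)$ generates $\fM_{A'}$. This holds if $\tan_j(A')\to\tan_j(A)$ is injective for all $j$.
\end{lem}
\begin{proof}
By induction, $A'_j=\pi(A_j)+(\fM_{A'}^s)_j$ for all $s$. The modules $(\fM_{A'}^s)_j$ are compact, and their intersection is zero by Krull's theorem and Nakayama's lemma. As $\pi(A_j)$ is compact, it equals $A'_j$. The second assertion is Nakayama's lemma.
\end{proof}

\subsection{The graded deformation ring}
Fix $g_0\in G$ with $\chi(g_0)\ne1$. For $A\in\Cgr$, let
$$M(A)=\begin{pmatrix}A_0&A_1\\A_{-1}&A_0\end{pmatrix}\subset M_2(A).$$

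\begin{defi}
An adapted lift to $A$ is a representation $\rho:G\to M(A)^\times$ which is congruent to $\rhob_0$ modulo $\fM_A$ and for which $\rho(g_0)$ is diagonal.
\end{defi}

We write $\rho(g)=\left(\begin{smallmatrix}a_g&b_g\\c_g&d_g\end{smallmatrix}\right)$. The elements $a_{g_0}$ and $d_{g_0}$ are the roots of the characteristic polynomial of $\rho(g_0)$ given by Hensel's lemma, and
\begin{equation}
\label{entries}
a_g=\frac{\tr\rho(g_0g)-d_{g_0}\tr\rho(g)}{a_{g_0}-d_{g_0}},\qquad d_g=\tr\rho(g)-a_g,\qquad b_gc_{g'}=a_{gg'}-a_ga_{g'}.
\end{equation}
So these quantities depend only on $\tr\rho$. The same formulas hold for a representation into $\GL_2(R)$, with $R\in\calC$, which is diagonal at $g_0$ and whose trace lifts $\tr\rhob_0$.

Put $\ad_0=1\oplus1$, $\ad_1=\chi$, $\ad_{-1}=\chi^{-1}$, and $\ad_j=0$ for $|j|\geq2$.

\begin{prop}
\label{Sprop}
\begin{enumerate}
\item There is a universal adapted lift $\rho:G\to M(S)^\times$ with $S\in\Cgr$. The $b_g$ generate $S_1$ and the $c_g$ generate $S_{-1}$ over $S_0$.
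\item The map $\Rpd\to S_0$ defined by $\tr\rho$ is an isomorphism.
\item $\tan_j(S)=H^1(G,\ad_j)$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The kernel of $M(A)^\times\to\FF^\times\times\FF^\times$ is pro-$p$. So all adapted lifts factor through the quotient $\Gamma$ of $G$ which is an extension of $\rhob_0(G)$ by the maximal pro-$p$ quotient of $\ker\rhob_0$. By $\Phi_p$, the group $\Gamma$ has finitely many topological generators $g_0,\dots,g_s$. Send them to generic matrices in $M(P(2s+2,s,s))$ lifting $\rhob_0(g_i)$, the one for $g_0$ being diagonal. This defines a representation of the free profinite group on these letters. Let $S$ be the quotient of $P(2s+2,s,s)$ by the entries of $\gamma-1$, where $\gamma$ runs through the images of the relations of $\Gamma$. This ring has the stated properties.

(2) By construction $S_0$ is topologically generated over $W$ by the $a_g$, $d_g$ and $b_gc_{g'}$. So the map is surjective by \eqref{entries}.

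By \cite[Proposition 2.4.2]{Bel}, the universal trace $t$ is the trace of a representation into a generalized matrix algebra $\left(\begin{smallmatrix}\Rpd&B\\C&\Rpd\end{smallmatrix}\right)$, which is diagonal at $g_0$ and whose diagonal entries lift $\chi_1$ and $\chi_2$. Here $B$ and $C$ are finite $\Rpd$-modules, with a bilinear map $\mu:B\times C\to\fm$ satisfying $\mu(b,c)b'=\mu(b',c)b$. Following \cite[\S1.3]{BC}, put
$$A=\Sym_{\Rpd}(B\oplus C)/(bc-\mu(b,c):b\in B,\ c\in C),$$
with $B$ in degree $1$ and $C$ in degree $-1$. The map $\Rpd\to A_0$ is surjective. It has the left inverse $b_1\cdots b_jc_1\cdots c_j\mapsto\prod_i\mu(b_i,c_i)$, which is well defined because $\mu(b,c)\mu(b',c')=\mu(b',c)\mu(b,c')$. So $A_0=\Rpd$, and we have an adapted lift to $A\in\Cgr$ with trace $t$. In degree $0$, the corresponding morphism $S\to A$ is a left inverse of $\Rpd\to S_0$.

(3) The adapted lifts to $\FF[\epsilon]/(\epsilon^2)$ are the maps $(1+\epsilon z)\rhob_0$ with $z\in Z^1(G,\ad_j)$, subject to $z(g_0)=0$ if $j=\pm1$. For $j=\pm1$ each class contains exactly one such cocycle, since $\chi(g_0)\ne1$. For $j=0$ there are no non-zero coboundaries.
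\end{proof}

\subsection{Obstructions}
The next lemma is a graded version of the argument of \cite[\S1.6]{M}.

\begin{lem}
\label{obslem}
Let $A\to S$ be a surjection in $\Cgr$ with kernel $\fa$. Let $H\to G$ be a homomorphism of profinite groups such that $\rho|_H$ lifts to a representation $H\to M(A)^\times$. Then, for all $j$,
$$\dim(\fa/\fM_A\fa)_j\le\dim\tan_j(A)-h^1(G,\ad_j)+\dim\ker\bigl(H^2(G,\ad_j)\to H^2(H,\ad_j)\bigr).$$
\end{lem}
\begin{proof}
We may assume that $\fM_A\fa=0$. Then $M(A)^\times\to M(S)^\times$ is surjective with kernel $\bigoplus_j\ad_j\otimes\fa_j$. Pulling back along $\rho$ gives an extension of $G$. Its class amounts to linear maps
$$\ob_j:\Hom_\FF(\fa_j,\FF)\to H^2(G,\ad_j).$$
The extension splits over $H$, so the image of $\ob_j$ dies in $H^2(H,\ad_j)$.

Let $0\ne\lambda\in\ker(\ob_j)$, and let $A_\lambda$ be the quotient of $A$ by $\ker\lambda\oplus\bigoplus_{i\ne j}\fa_i$. Then $\rho$ lifts to $M(A_\lambda)^\times$. Since $\chi(g_0)\ne1$, conjugation by an element of the kernel of $M(A_\lambda)^\times\to M(S)^\times$ makes the lift diagonal at $g_0$. So $A_\lambda\to S$ has a section. The difference between the projection $A\to A_\lambda$ and the composite $A\to S\to A_\lambda$ is a $W$-derivation with values in $\fa A_\lambda\simeq\FF$. It is an element of $\tan_j(A)$ whose restriction to $\fa_j$ is $\lambda$.

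Thus $\ker(\ob_j)$ lies in the image of the restriction map $\tan_j(A)\to\Hom_\FF(\fa_j,\FF)$. The kernel of that map is $\tan_j(S)=H^1(G,\ad_j)$, and the inequality follows.
\end{proof}

\begin{cor}
\label{prescor}
We have $S\simeq P/\fa$ with $P=P(2k,m,n)$, where $\fa$ is generated by at most $2h^2(G,1)$ elements of degree $0$, at most $h^2(G,\chi)$ of degree $1$ and at most $h^2(G,\chi^{-1})$ of degree $-1$. Moreover $\fa_{\pm1}\subset\fm_{P_0}P_{\pm1}$.
\end{cor}
\begin{proof}
Choose $P\to S$ inducing isomorphisms on all the spaces $\tan_j$. It is surjective by Lemma~\ref{surjlem}. Its kernel lies in $(p,\fM_P^2)$, whose part of degree $\pm1$ is $\fm_{P_0}P_{\pm1}$. Now apply Lemma~\ref{obslem} with $H=1$, and Nakayama's lemma.
\end{proof}

\subsection{Some results for Galois groups}
\label{galsubsec}
Here $G=G_{\QQ,Np}$ and $\rhob_0$ is odd.

\begin{lem}
\label{cohomlem}
\begin{enumerate}
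\item $h^2(G,1)=k-1$, $h^2(G,\chi)=m-1$ and $h^2(G,\chi^{-1})=n-1$. In particular $m,n\ge1$.
\item For a character $\psi:G\to\FF^\times$, the map $H^2(G,\psi)\to\bigoplus_{q\mid N}H^2(G_{\QQ_q},\psi)$ is surjective. The term at $q$ has dimension $1$ if $\psi|_{G_{\QQ_q}}=\omega_p$, and is zero otherwise.
\item For $\psi=1$ this map is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
We use the standard theorems in \cite[Chapters VII and VIII]{NSW}. Part (1) is the global Euler characteristic formula. By Poitou--Tate duality, the cokernel of $H^2(G,\psi)\to\bigoplus_{q\mid Np}H^2(G_{\QQ_q},\psi)$ is dual to $H^0(G,\psi^{-1}\omega_p)$. By local duality the term at $p$ already surjects onto this cokernel, and the local terms have the stated dimensions. This gives (2). By the Kronecker--Weber theorem, $k-1$ is the number of primes $q\mid N$ with $q\equiv1\pmod p$. So in (3) both sides have the same dimension.
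\end{proof}

\begin{thm}[Zhang {\cite[Theorems 1.2.6 and 1.2.1]{Z}}]
\label{zhang}
\begin{enumerate}
\item Every irreducible component of $\Spec\Rpd$ has dimension $4$ and characteristic $0$. In particular $\dim\Rpd/(p)\le3$.
\item If $\chi|_{G_{\QQ_p}}\ne\omega_p^{\pm1}$, then the modular points are Zariski dense in $\Spec\Rpd$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) is used only for Theorem~\ref{thmd}(3). From part (1) we need only the last inequality, and we recall how Zhang's argument derives it from published results. By twisting, it is equivalent to $\dim Y\le2$, where $Y$ is the mod $p$ pseudo-deformation space with determinant $\det\rhob_0$. Let $\pi:Y\to Y_p$ be the restriction map to the analogous space for $G_{\QQ_p}$. By \cite{BJ} and \cite[\S5]{BIP}, the space $Y_p$ is irreducible of dimension $3$. Its reducible locus $Y_p'$ has dimension $2$. Pan \cite[Theorems 5.1.1 and 6.1.1]{P} proved that the ordinary pseudo-deformation rings with fixed de Rham determinant are finite over $W[[1+p\ZZ_p]]$. Hence $\dim\pi^{-1}(Y'_p)\le1$, and the closed fibre of $\pi$ is a point. So $\pi$ is finite and not surjective, which gives $\dim Y\le2$.
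\end{rem}

\section{Comparison between pseudo-deformation rings and deformation rings}
\label{repsec}

\subsection{Existence of the representation}
\label{suffsec}

\begin{proof}[Proof of Theorem~\ref{thma}]
We may assume that $i=1$. By Corollary~\ref{prescor}, we have $S=P/\fa$, where $P=P(2k,1,n)$ has a single variable $b$ of degree $1$, and $\fa$ is generated by elements $f$ of degree $0$ or $-1$. Multiplication by $b$ is a bijection $P_j\to P_{j+1}$ for $j\ge0$. Therefore
$$\fa_1=\sum_ffP_{1-\deg f}=b\sum_ffP_{-\deg f}=b\,\fa_0.$$
So $S_1$ is free over $S_0=\Rpd$ with basis $b$, and
$$g\longmapsto\begin{pmatrix}a_g&b_g/b\\b\,c_g&d_g\end{pmatrix}$$
is a representation $G\to\GL_2(\Rpd)$ with trace $t$. Its reduction is upper triangular and is diagonal at $g_0$. It is not diagonal, since the $b_g$ generate $S_1$. Hence the reduction is non-split, and it is isomorphic to $\rhob_x$ because $m=1$. We obtain a map $\Rdef_{\rhob_x}\to\Rpd$ which is a left inverse of $\Psi_x$.

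The surjectivity of $\Psi_x$ is due to Kisin \cite[Corollary 1.4.4]{Ki}; here is a short proof. We must show that a deformation of $\rhob_x$ to $\FF[\epsilon]/(\epsilon^2)$ with constant trace is trivial. We may take it to be diagonal at $g_0$. By \eqref{entries}, we have $a_g=\chi_1(g)$, $d_g=\chi_2(g)$ and $b_gc_{g'}=0$. Some $b_g$ is a unit, so all $c_{g'}$ vanish. Write $b_g/\chi_2(g)=z(g)+\epsilon z'(g)$. Then $z$ and $z'$ are cocycles vanishing at $g_0$, so $z'$ is a multiple of $z$. Conjugation by a diagonal matrix congruent to $1$ removes it.
\end{proof}

\subsection{A necessary condition}

\begin{lem}
\label{replem}
Let $R$ be a quotient of $\Rpd=S_0$, and let $J\subset R$ be the image of $S_1S_{-1}$. Suppose that $J\not\subset\fm_R^2$ and that the pseudo-deformation over $R$ arises from a representation. Then, for some $i\in\{1,-1\}$, there are $S_0$-linear surjections $S_i\to R$ and $S_{-i}\to J$.
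\end{lem}
\begin{proof}
Conjugate the representation so that it is diagonal at $g_0$, with first entry lifting $\chi_1(g_0)$. Let $\fb$ and $\fc$ be the ideals generated by its upper right and lower left entries. By \eqref{entries}, its diagonal entries lift $\chi_1$ and $\chi_2$, and $\fb\fc=J\subset\fm_R$. Let $V$ be a variable of degree $1$. Then $A=R[\fb V,\fc V^{-1}]$ lies in $\Cgr$, and conjugating by $\diag(V,1)$ gives an adapted lift to $A$. The morphism $S\to A$ gives surjections $S_1\to\fb$ and $S_{-1}\to\fc$. As $\fb\fc\not\subset\fm_R^2$, one of the two ideals is $R$, and then the other is $J$.
\end{proof}

\subsection{Consequences for Galois groups}
When $H^2(G,1)=0$, the following result is essentially contained in \cite[\S3.1]{D1}.

\begin{prop}
\label{necprop}
Let $G=G_{\QQ,Np}$ and let $\rhob_0$ be odd. If the pseudo-deformation over $R=\Rpd/(p,\fm^2)$ arises from a representation, then $m=1$ or $n=1$.
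\end{prop}
\begin{proof}
Let $s$ be the number of primes $q\mid N$ with $q\equiv1\pmod p$ and $\chi|_{G_{\QQ_q}}=1$. By parts (1) and (2) of Lemma~\ref{cohomlem}, we have $s\le\min(m,n)-1$. If $q\equiv1\pmod p$ and $\chi|_{G_{\QQ_q}}\ne1$, then $H^1(G_{\QQ_q},\chi)=0$ by the local Euler characteristic formula. So Lemma~\ref{cohomlem}(3) shows that the cup product
$$H^1(G,\chi)\otimes H^1(G,\chi^{-1})\to H^2(G,1)$$
has rank at most $s$.

We claim that $\dim_\FF J\ge mn-s$, with $J$ as in Lemma~\ref{replem}. This is a case of \cite[Theorem 2]{B}, and we include the argument. Let $x_i$ and $y_j$ be the cocycles, vanishing at $g_0$, which are dual to the generators $b_i$ and $c_j$ of $S$. Let $\xi=\sum\xi_{ij}x_i\otimes y_j$ have cup product zero. Let $A\in\Cgr$ have the $\FF$-basis $1,b_i,c_j,\epsilon$, where $\deg\epsilon=0$, $b_ic_j=\xi_{ij}\epsilon$, and all other products among the $b_i,c_j,\epsilon$ vanish. Then
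$$\begin{pmatrix}1&\sum x_ib_i\\ \sum y_jc_j&1\end{pmatrix}\rhob_0$$
is an adapted lift to $A/(\epsilon)$. The obstruction to lifting it to $A$ is $(\sum\xi_{ij}x_i\cup y_j,\sum\xi_{ij}y_j\cup x_i)$, which is zero. So there is a map $R\to A_0$ sending $b_ic_j$ to $\xi_{ij}\epsilon$. The claim follows.

In particular $J\neq0=\fm_R^2$, so Lemma~\ref{replem} applies. By symmetry assume that $i=1$. Then $J$ is a quotient of $S_{-1}$, so $mn-s\le n$. Hence $(m-1)n\le s<n$, and $m=1$.
\end{proof}

\section{Ring-theoretic properties}
\label{gorsec}

Let $P=P(r,m,n)$ with $m,n\ge1$, and put $e=r+m+n$. Until \S\ref{galgorsec}, $\fm$ denotes the maximal ideal of $P_0$. For an Artinian $P_0$-module $L$, its Matlis dual is $L^\vee=\Hom_W(L,W[1/p]/W)$.

\subsection{Local cohomology of the graded pieces}
Over a field the next lemma is well known \cite{GW,St}.

\begin{lem}
\label{mcmlem}
Let $-m<j<n$. Then $H^i_\fm(P_j)=0$ for $i\ne e$, and $H^e_\fm(P_j)^\vee\simeq P_{n-m-j}$. If also $-m<j'<n$ and $f\in P_{j'-j}$, then under these isomorphisms $f:P_j\to P_{j'}$ induces $f:P_{n-m-j'}\to P_{n-m-j}$. In particular $P_0$ is Cohen--Macaulay of dimension $e$, and $P_j$ is a maximal Cohen--Macaulay module.
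\end{lem}
\begin{proof}
In the polynomial ring $Q$, put $\fn_+=(p,T,b)$, $\fn_-=(p,T,c)$ and $\fn=\fn_++\fn_-$. Then $\fn_+\cap\fn_-=\fq Q$ and $H^i_\fm(P_j)=H^i_{\fq Q}(Q)_j$.

The local cohomology of $Q$ along $\fn_+$ is a direct sum of copies of $W[1/p]/W$, indexed by the monomials with negative exponents in all the $T_i$ and $b_i$ and non-negative exponents in the $c_j$. So it lives in degrees at most $-m$. Likewise the local cohomology along $\fn_-$ lives in degrees at least $n$. Hence the Mayer--Vietoris map $H^i_{\fq Q}(Q)\to H^{i+1}_\fn(Q)$ is bijective in degree $j$. It is $Q$-linear, and it is $P$-linear because both sides are $\fq$-power torsion.

The module $H^{i+1}_\fn(Q)$ vanishes unless $i=e$. For $i=e$ it is the direct sum of copies of $W[1/p]/W$ indexed by the monomials with all exponents negative. The monomial with all exponents $-1$ has degree $n-m$. Multiplying and taking the coefficient of this monomial identifies $(H^{e+1}_\fn(Q)_j)^\vee$ with the module of all formal $W$-linear combinations of monomials of $Q$ of degree $n-m-j$. This module is $P_{n-m-j}$, and the identification commutes with multiplication by $f$.
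\end{proof}

\subsection{The Koszul complex in degree zero}

\begin{defi}
A sequence $\mathbf f=(f_1,\dots,f_w)$ of homogeneous elements of $\fM_P$ is balanced if $m-1$ of its terms have degree $1$, $n-1$ have degree $-1$, and the others have degree $0$. Zero terms, with an assigned degree, are allowed. We put $R(\mathbf f)=(P/(\mathbf f))_0$.
\end{defi}

\begin{prop}
\label{koszulprop}
Let $\mathbf f$ be balanced of length $w$, and suppose that $\dim R(\mathbf f)/(p)\le e-w-1$.
\begin{enumerate}
\item The ring $R(\mathbf f)$ is Gorenstein of dimension $e-w$ and flat over $W$.
\item Let $\mathbf f'$ be balanced of length $w$ with $\deg f'_i=\deg f_i$. Suppose that $f_i=\sum_jL_{ij}f'_j$ with $L_{ij}$ homogeneous of degree $\deg f_i-\deg f_j$. Let $I$ be the kernel of $R(\mathbf f)\to R(\mathbf f')$. Then $\Ann(I)=(\det L)$ and $\Ann(\det L)=I$ in $R(\mathbf f)$.
\end{enumerate}
\end{prop}
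\begin{proof}
(1) Put $R=R(\mathbf f)=P_0/\fb$. Let $K_\bullet$ be the degree $0$ part of the Koszul complex of $\mathbf f$ over $P$. Then $H_0(K_\bullet)=R$, all its homology is killed by $\fb$, and
$$K_i=\bigoplus_{\Sigma\subset\{1,\dots,w\},\ |\Sigma|=i}P_{-\deg\Sigma},\qquad\deg\Sigma=\sum_{a\in\Sigma}\deg f_a.$$
Since $\mathbf f$ is balanced, $-m<-\deg\Sigma<n$. So each $K_i$ is maximal Cohen--Macaulay by Lemma~\ref{mcmlem}.

We have $\dim R\le e-w$, so $\fb$ contains a $P_0$-regular sequence of length $w$. This sequence is regular on each $K_i$, and thus $H^q_\fb(K_i)=0$ for $q<w$. Because the homology of $K_\bullet$ is killed by $\fb$, the hypercohomology spectral sequence reads
$$H^q_\fb(K_i)\Longrightarrow H_{i-q}(K_\bullet).$$
Its terms vanish unless $i\le w\le q$. So $K_\bullet$ is a resolution of $R$.

Lemma~\ref{mcmlem} now gives $H^i_\fm(R)\simeq H_{e-i}(H^e_\fm(K_\bullet))$, functorially in the resolution. This is zero for $i<e-w$. Hence $R$ is Cohen--Macaulay of dimension $e-w$. As $\dim R/(p)<\dim R$, the element $p$ is not a zero-divisor.

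The canonical module $H^{e-w}_\fm(R)^\vee$ is the cokernel of $H^e_\fm(K_{w-1})^\vee\to H^e_\fm(K_w)^\vee$. Since $\sum_a\deg f_a=m-n$, we have $K_w=P_{n-m}$ and $K_{w-1}=\bigoplus_aP_{n-m+\deg f_a}$. By Lemma~\ref{mcmlem}, the map in question is
$$\bigoplus_aP_{-\deg f_a}\xrightarrow{\ (\pm f_a)\ }P_0.$$
Its cokernel is $R$. So $R$ is Gorenstein.

(2) The ring $R'=R(\mathbf f')$ is a quotient of $R$, so (1) and its proof apply to it. The exterior powers of $L$ give a map of resolutions $K_\bullet\to K'_\bullet$ over $R\to R'$. On $K_w=K'_w=P_{n-m}$ it is multiplication by $\det L\in P_0$. Under the identifications above, the dual of $H^{e-w}_\fm(R)\to H^{e-w}_\fm(R')$ is therefore the map $R'\to R$ given by multiplication by $\det L$.

The functor $H^{e-w}_\fm$ is right exact on $R$-modules, so $H^{e-w}_\fm(R')=H^{e-w}_\fm(R)\otimes_RR/I$. Dualizing, we find that $\det L:R/I\to R$ is injective with image $\Ann(I)$.
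\end{proof}

\subsection{The complete intersection defect}
The number $\cid(R)$ does not depend on the presentation $R=\Lambda/I$ \cite[Theorem 21.1]{Mat}. It is unchanged when $R$ is divided by a non-zero-divisor $x\in\fm_R$. Indeed, after adding a variable to $\Lambda$ we may lift $x$ to a regular parameter of $\Lambda$. Then $R/(x)$ is the quotient of $\Lambda/(x)$ by $I/xI$, which has the same height and the same minimal number of generators as $I$.

\begin{prop}
\label{cidprop}
In Proposition~\ref{koszulprop}, suppose that the terms of $\mathbf f$ of degree $\pm1$ lie in $\fm P_{\pm1}$. Then $\cid R(\mathbf f)=\binom m2\binom n2+(m-1)(n-1)$.
\end{prop}
\begin{proof}
Write $\mathbf f=(\mathbf f_0,\alpha b,c\beta)$, where $\mathbf f_0$ has $w_0$ terms and the matrices $\alpha$ and $\beta$ have entries in $\fm$. Their sizes are $(m-1)\times m$ and $n\times(n-1)$. Adjoin to $P$ matrices $\tilde\alpha,\tilde\beta$ of these sizes, whose $s=m(m-1)+n(n-1)$ entries are new variables of degree $0$. The sequence $(\tilde\alpha b,c\tilde\beta)$ is balanced of length $w-w_0$, and by \eqref{degzero} its ring is
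$$\tilde R=W[[T,X,\tilde\alpha,\tilde\beta]]/(I_2(X),\tilde\alpha X,X\tilde\beta).$$
The ring $R(\mathbf f)$ is the quotient of $\tilde R$ by the $w_0+s$ elements $\mathbf f_0$, $\tilde\alpha-\alpha$, $\tilde\beta-\beta$ of its maximal ideal. So
$$\dim\tilde R/(p)\le(e+s)-(w-w_0)-1.$$
By Proposition~\ref{koszulprop}, the ring $\tilde R$ is Cohen--Macaulay of dimension $\dim R(\mathbf f)+w_0+s=r+s+2$. These $w_0+s$ elements therefore form a regular sequence, and $\cid R(\mathbf f)=\cid\tilde R$.

The ideal defining $\tilde R$ has height $(1+r+mn+s)-(r+s+2)=mn-1$. It is given by $\binom m2\binom n2+(m-1)n+m(n-1)$ quadrics with coefficients $\pm1$, no two of which share a monomial. They are linearly independent modulo $p$, so they form a minimal set of generators. Subtracting $mn-1$ gives the formula.
\end{proof}

\begin{rem}
Apart from the variables $T$, the ring $\tilde R$ is a completed local ring of a variety of complexes, with middle map of rank at most $1$. The Cohen--Macaulay property of such varieties goes back to De Concini and Strickland \cite{DS}.
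\end{rem}

\subsection{Consequences for Galois groups}
\label{galgorsec}

\begin{proof}[Proof of Theorem~\ref{thmb}]
By Proposition~\ref{Sprop}, Corollary~\ref{prescor} and Lemma~\ref{cohomlem}(1), we have $\Rpd=R(\mathbf f)$ for a balanced sequence $\mathbf f$ in $P(2k,m,n)$ of length
$$w=(2k-2)+(m-1)+(n-1)=e-4.$$
Its terms of degree $\pm1$ lie in $\fm_{P_0}P_{\pm1}$. By Theorem~\ref{zhang}(1), Propositions~\ref{koszulprop} and \ref{cidprop} apply. This proves the first assertion and the equivalence of (a) and (e).

Theorem~\ref{thma} and Lemma~\ref{cohomlem}(1) show that (a) implies (b). Clearly (b) implies (c), and (c) implies (d). Finally (d) implies (a) by Proposition~\ref{necprop}.
\end{proof}

\begin{cor}
Suppose that there are primes $q,q'\mid N$, possibly equal, with $\chi|_{G_{\QQ_q}}=\omega_p$ and $\chi|_{G_{\QQ_{q'}}}=\omega_p^{-1}$. Then $\Rpd$ and $\Rpd/(p)$ are Gorenstein but are not complete intersections.
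\end{cor}
\begin{proof}
Lemma~\ref{cohomlem} gives $m,n\ge2$, and $p$ is not a zero-divisor in $\Rpd$.
\end{proof}

\begin{rem}
\label{bigrem}
The ring $S$ surjects onto $\FF[b_1,\dots,b_m]$, and it would have dimension $5$ at $\fM_S$ if $\mathbf f$ were a regular sequence. So the full Koszul complex is not a resolution when $m\ge6$. This reflects the deformation rings of large dimension found by B\"ockle \cite{Bo3}.
\end{rem}

\section{Increasing the ramification}
\label{ramsec}

Let $G=G_{\QQ,Np}$ and $G^\ell=G_{\QQ,N\ell p}$, and let $\rhob_0$ be odd. Choose $g_0\in G^\ell$ with $\chi(g_0)\neq1$, and use its image for $G$. Let $S$ and $S^\ell$ be the two graded deformation rings, and let $\rho^\ell$ be the universal adapted lift of $G^\ell$.

Let $\sigma\in G_{\QQ_\ell}$ lift $\Frob_\ell$, and let $\tau\in I_\ell$ lift a generator of the $\ZZ_p$-quotient of $I_\ell$. As $\rhob_0$ is unramified at $\ell$, any lift of $\rhob_0|_{G_{\QQ_\ell}}$ to $M(A)^\times$ has pro-$p$ image on $I_\ell$. Evaluation at $\sigma$ and $\tau$ therefore identifies these lifts with the pairs $(\Phi,\Theta)$ in $M(A)^\times$ which lift $(\rhob_0(\sigma),1)$ and satisfy $\Phi\Theta\Phi^{-1}=\Theta^\ell$. The universal properties give
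\begin{equation}
\label{oldquot}
S=S^\ell/(\rho^\ell(\tau)-1).
\end{equation}

\subsection{Comparison between $\Rl$ and $\Rpd$}
\label{pressec}

\begin{proof}[Proof of Theorem~\ref{thmc}(1)]
Lift the surjection $P\to S$ of Corollary~\ref{prescor} to a morphism $P\to S^\ell$. Extend it to $P'$ by $U\mapsto\rho^\ell(\tau)-1$. By \eqref{oldquot} and Lemma~\ref{surjlem}, the map $P'\to S^\ell$ is surjective. Choose $\Phi\in M(P')$ lifting $\rho^\ell(\sigma)$, and put
$$E=\Phi(1+U)\Phi^{-1}-(1+U)^\ell\in M(P'),\qquad A=P'/(E).$$
Then $A$ surjects onto $S^\ell$, say with kernel $\fa$. The pair $(\Phi,1+U)$ defines a lift of $\rho^\ell|_{G_{\QQ_\ell}}$ to $M(A)^\times$.

Modulo $(p,\fM_{P'}^2)$ we have $E\equiv\rhob_0(\sigma)U\rhob_0(\sigma)^{-1}-\ell U$. Hence
$$\dim\tan_j(A)=h^1(G,\ad_j)+\dim\ker(\sigma-\ell\mid\ad_j)=h^1(G,\ad_j)+h^2(G_{\QQ_\ell},\ad_j).$$
By Lemma~\ref{cohomlem}(2), the map $H^2(G^\ell,\ad_j)\to H^2(G_{\QQ_\ell},\ad_j)$ is surjective. So Lemma~\ref{obslem}, applied to $G_{\QQ_\ell}\to G^\ell$, gives
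$$\dim(\fa/\fM_A\fa)_j\le h^1(G,\ad_j)-h^1(G^\ell,\ad_j)+h^2(G^\ell,\ad_j)=h^2(G,\ad_j).$$
The last equality holds because $h^1-h^2$ is the same for $G$ and $G^\ell$, by Lemma~\ref{cohomlem}(1). Thus $\fa$ is generated by the image of a sequence $\mathbf r$ in $\fM_{P'}$ with the stated number of terms in each degree. Using \eqref{oldquot}, we get
\begin{equation}
\label{twopres}
S^\ell=P'/(\mathbf r,E),\qquad S=P'/(\mathbf r,U).
\end{equation}
Taking degree $0$ parts finishes the proof.
\end{proof}

\subsection{The congruence ideal}
\label{congsec}

\begin{proof}[Proof of Theorem~\ref{thmd}]
The sequences $(\mathbf r,E)$ and $(\mathbf r,U)$ in \eqref{twopres} are balanced in $P'$, with matching degrees. Their length is $w=2k+m+n$, and $e=w+4$. By Theorem~\ref{zhang}(1) for $G^\ell$, Proposition~\ref{koszulprop} applies to them.

Put $D=\sum_{i=0}^{\ell-1}(1+U)^i$, and consider the $P'$-linear map
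$$L:M_2(P')\to M_2(P'),\qquad L(V)=\Phi V\Phi^{-1}-DV.$$
Then $E=L(U)$. As $\Phi$ and $D$ lie in $M(P')$, the matrix of $L$ in the standard basis has homogeneous entries of the degrees required in Proposition~\ref{koszulprop}(2). The transition matrix between the two sequences is the direct sum of this matrix and an identity matrix. So the image $\tilde\eta_\ell\in\Rl$ of $\det L$ satisfies $\Ann(\fI)=(\tilde\eta_\ell)$ and $\Ann(\tilde\eta_\ell)=\fI$.

Modulo $U$ we have $D=\ell$. Conjugation by an invertible $2\times2$ matrix $\Phi$ has characteristic polynomial $(x-1)^2\bigl((x+1)^2-x(\tr\Phi)^2/\det\Phi\bigr)$. Evaluating at $x=\ell$ shows that $\tilde\eta_\ell$ lifts $\eta_\ell$.

(1) The ideal $\fI$ is zero if and only if $\tilde\eta_\ell$ is a unit. The image of $\tilde\eta_\ell$ in $\FF$ is
$$(\ell-1)^2(\chi(\sigma)-\ell)(\chi(\sigma)^{-1}-\ell).$$

(2) Suppose that $\fI\ne0$. The ring $\Rl$ is Gorenstein, and $\Rl/\fI$ is Cohen--Macaulay of the same dimension. By the theorem of Peskine and Szpiro (\cite{PS}; see \cite[Theorem 21.23]{E}), the linked ring $\Rnew=\Rl/\Ann(\fI)$ is then also Cohen--Macaulay of that dimension. It embeds in a finite direct sum of copies of $\fI$, so it has no $p$-torsion.

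(3) The reducible locus in $\Spec\Rpd$ has dimension $3$, since it is parametrized by deformations of the pair $(\chi_1,\chi_2)$. By Theorem~\ref{zhang}, each irreducible component therefore contains a point attached to a cuspidal eigenform. The Galois representation at this point is unramified at $\ell$. By Deligne's theorem, the ratio of its two Frobenius eigenvalues has complex absolute value $1$, so it is not $\ell^{\pm1}$. Thus $\eta_\ell$ lies in no minimal prime. As $\Rpd$ is Cohen--Macaulay, $\eta_\ell$ is not a zero-divisor.

If $x\tilde\eta_\ell\in\fI$, it follows that $x\in\fI$, and then $x\tilde\eta_\ell=0$. So $\fI\cap(\tilde\eta_\ell)=0$, which is the assertion.
\end{proof}

\subsection{The tame relation}
\label{tamesec}
We now make the ideal $(E)$ explicit when $p\nmid\ell-1$ and $\chi^{-1}|_{G_{\QQ_\ell}}=\omega_p$. The computation follows those of \cite{Bos} and \cite{Bo1} for true representations. Since $\chi(\sigma)\ne1$, we may take $g_0=\sigma$ and $\Phi=\diag(\phi_1,\phi_2)$. Put $\theta=\phi_1/\phi_2$, $u=u_{12}$ and $v=u_{21}$.

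Define $\gamma_j,h_j\in W[[z]]$ by
$$(\sqrt{1+z}+\sqrt z)^j=\gamma_j(z)+h_j(z)\sqrt z.$$
For odd $j$ this is the polynomial $h_j$ of the introduction. We have
$$h_j(0)=j,\qquad\gamma_j^2-zh_j^2=1,\qquad h_j^2-1=h_{j+1}h_{j-1}.$$
Also $h_{ij}/h_j$ is a power series with constant term $i$. The polynomial $h_{p^s}$ has degree $(p^s-1)/2$ and is congruent to $z^{(p^s-1)/2}$ modulo $p$. Its roots are the numbers $(\zeta-\zeta^{-1})^2/4$ with $\zeta^{p^s}=1$ and $\zeta\ne1$, and they are simple.

\begin{lem}
\label{tamelem}
\begin{enumerate}
\item If $p\nmid\ell+1$, then $(E)=(u_{11},\,u_{22},\,u,\,v(\theta^{-1}-\ell))$.
\item If $p^s\,\|\,\ell+1$ with $s\ge1$, put $\gamma=\sqrt{1+uv}$. Then
$$(E)=\bigl(1+u_{11}-\gamma,\ 1+u_{22}-\gamma,\ uF,\ v(F-h_{p^s}(uv))\bigr),$$
where $F$ is the product of $\theta-h_\ell(uv)$ and a unit of degree $0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\fb=(u_{11},u_{22},u)$ and $\fM=\fM_{P'}$. The entries of $U^2$ lie in $\fM\fb$. So $E_{11}$, $E_{22}$ and $E_{12}$ are congruent modulo $\fM\fb$ to $(1-\ell)u_{11}$, $(1-\ell)u_{22}$ and $(\theta-\ell)u$. The coefficients are units, so these three entries generate $\fb$. Modulo $\fb$ we have $E_{21}=(\theta^{-1}-\ell)v$.

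(2) Put $\Theta=1+U$, and work first modulo $(E)$. Then $(\det\Theta)^{\ell-1}=1$, so $\det\Theta=1$ because $p\nmid\ell-1$. By the Cayley--Hamilton theorem, $\Theta^\ell=x\Theta+y$ for scalars $x,y$ with $x\equiv\ell\pmod\fM$. The matrices $\Theta^\ell$ and $\Theta$ have the same diagonal, so $(x-1)(u_{11}-u_{22})=0$. Hence $u_{11}=u_{22}$, and $1+u_{11}=1+u_{22}=\gamma$.

So the first two listed elements lie in $(E)$, and we now work modulo them. Write $h=h_\ell(uv)$. Then
$$E=\begin{pmatrix}\gamma-\gamma_\ell(uv)&u(\theta-h)\\v(\theta^{-1}-h)&\gamma-\gamma_\ell(uv)\end{pmatrix}.$$
Modulo the off-diagonal entries we have $uv=uvh^2$. Thus $\gamma^2=\gamma_\ell(uv)^2$, and so $\gamma=\gamma_\ell(uv)$. Hence the diagonal entries are redundant.

Finally $h^2-1=h_{\ell+1}(uv)h_{\ell-1}(uv)=\nu h_{p^s}(uv)$ for a unit $\nu$. Put $F=-h(\theta-h)/\nu$. Then
$$\theta(\theta^{-1}-h)=1-h^2-h(\theta-h)=\nu\,(F-h_{p^s}(uv)),$$
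which gives the stated generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}(2)]
By \eqref{twopres} and Lemma~\ref{tamelem}(1), we have $S^\ell=P''/(\mathbf r,v(\theta^{-1}-\ell))$ and $S=P''/(\mathbf r,v)$, where $P''=P(2k,1,n+1)$ has the variables $T_i,b,c_j,v$. Its degree $0$ part is the power series ring in the $T_i$, the $bc_j$ and $X=bv$. By \eqref{degzero}, the relations of $\Rl$ are the $2k-2$ terms of $\mathbf r$ of degree $0$, the products of $b$ with the $n-1$ terms of degree $-1$, and $X(\theta^{-1}-\ell)$. Setting $X=0$ gives $\Rpd$.
\end{proof}

The same computation gives the example announced after Theorem~\ref{thma}.

\begin{prop}
\label{counterprop}
Let $\ell\equiv-1\pmod p$, and consider $\rhob_0=\omega_p\oplus1$ as a representation of $G_{\QQ_\ell}$. Then $m=n=1$ and $H^2(G_{\QQ_\ell},1)=0$. The pseudo-deformation ring $\calR$ is reduced, but the universal pseudo-deformation arises from a representation neither over $\calR$ nor over $\calR/(p)$.
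\end{prop}
\begin{proof}
The dimensions follow from local duality and the local Euler characteristic formula. The graded deformation ring is $P(4,1,1)/(E)$, where $\Phi$ is a generic diagonal matrix. Apply Lemma~\ref{tamelem}(2). As $\phi_1$ and $\phi_2$ are generic, we may take $F$ to be the variable $T_2$. The ring becomes $P(2,1,1)/(uT_2,v(T_2-h_{p^s}(uv)))$. With $Z=uv$ we get
$$\calR=W[[T_1,T_2,Z]]/(ZT_2,Zh_{p^s}(Z)).$$
The defining ideal is $(Z)\cap(T_2,h_{p^s}(Z))$, so $\calR$ is reduced. In $R=\calR/(p)$ we have $Z\notin\fm_R^2$. If there were a representation over $R$, then by Lemma~\ref{replem} either $T_2$ or $T_2-h_{p^s}(Z)$ would vanish in $R$. But both are non-zero in $R/(Z)=\FF[[T_1,T_2]]$.
\end{proof}

\subsection{Structure of $\Rl$ with unobstructed $\rhob_0$ and $p\nmid\ell^2-1$}
\label{unobssec}
From now on $\rhob_0$ is unobstructed and $p\nmid\phi(N)$. Then $k=m=n=1$, the sequence $\mathbf r$ is empty, $S=P(2,1,1)$ and $\Rpd=W[[T_1,T_2,Z]]$ with $Z=bc$. After exchanging $\chi_1$ and $\chi_2$ if necessary, we are in the setting of \S\ref{tamesec}.

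\begin{proof}[Proof of Theorem~\ref{thme}(1)]
By the proof of Theorem~\ref{thmc}(2), we have $\Rl=W[[T_1,T_2,Z,X]]/(Xf)$ with $f=\theta^{-1}-\ell$. In $\Rpd$,
$$\eta_\ell=(\ell-1)^2(\theta-\ell)(\theta^{-1}-\ell),$$
which is a unit times $f\bmod X$. If $\eta_\ell\notin(p,\fm^2)$, then $X$ and $f$ are part of a system of variables over $W$, and we get the stated ring. Otherwise the quadratic part of $Xf$ modulo $p$ is a multiple of $X^2$. The quadratic relations in the associated graded ring of $\Rl/(p)$ then have rank at most $1$, whereas $X_2X_4$ has rank $2$.
\end{proof}

\begin{prop}
\label{densprop}
Suppose that some prime satisfies the hypotheses of Theorem~\ref{thme}(1). Among the primes $\ell$ which satisfy them and have $p^2\mid\ell^{p-1}-1$, those with $\eta_\ell\in(p,\fm^2)$ and those with $\eta_\ell\notin(p,\fm^2)$ both have positive density.
\end{prop}
\begin{proof}
Put $R=\Rpd/(p,\fm^2)$. For $g\in G$ with $\chi(g)\ne1$, let $\theta(g)\in R$ be the ratio, lifting $\chi(g)$, of the roots of $x^2-t(g)x+d(g)$. This is a locally constant class function. By the proof above, $\eta_\ell\in(p,\fm^2)$ if and only if $\theta(\Frob_\ell)=\chi(\Frob_\ell)$.

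Let $g_0\in G$ be the prime-to-$p$ part of a Frobenius element at the given prime, and use it to define $S$ and $\rho$. Then $\rho(g_0)$ is diagonal with Teichm\"uller entries, so $\theta(g_0)=\chi(g_0)$.

Write $b_g=x(g)b$ and $c_g=y(g)c$. Modulo $\fm$, the functions $x$ and $y$ restrict to homomorphisms $\ker\rhob_0\to\FF$. These are non-zero because $\rhob_0(G)$ has order prime to $p$. They transform under conjugation by $\chi$ and $\chi^{-1}$, and $\chi(g_0)^2\ne1$, so they are linearly independent over $\FF$. Hence there are $g,g'\in\ker\rhob_0$ such that $z=b_gc_{g'}-b_{g'}c_g$ is non-zero in $R$.

Modulo $\fM_S^3$, the matrix $\rho(gg'g^{-1}g'^{-1})-1$ is the bracket of $\rho(g)-1$ and $\rho(g')-1$. The diagonal entries of this bracket are $z$ and $-z$, and its other entries lie in $\fM_S^2$. Since $(\fM_S^3)_0\subset(p,\fm^2)$, the element $g_1=g_0gg'g^{-1}g'^{-1}$ satisfies
$$\theta(g_1)=\chi(g_0)(1+2z)\ne\chi(g_1).$$
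The $p$-adic cyclotomic character takes the same value at $g_0$ and $g_1$, namely a $(p-1)$-th root of unity. The Chebotarev density theorem, applied near $g_0$ and near $g_1$, gives the two sets of primes.
\end{proof}

\subsection{Structure of $\Rl$ with unobstructed $\rhob_0$ and $p\mid\ell+1$}
\label{minussec}

\begin{proof}[Proof of Theorem~\ref{thme}(2)]
By \eqref{twopres} and Lemma~\ref{tamelem}(2),
$$S^\ell=P(2,2,2)/\bigl(uF,\ v(F-h_{p^s}(uv))\bigr),$$
with variables $T_1,T_2,b,u,c,v$. Put $Z=bc$, $X_1=uc$, $X_2=bv$ and $X_3=uv$. Then \eqref{degzero} gives the presentation.

Let $s=1$. Then $p^2\nmid\ell^{p-1}-1$, so the homomorphism $\kappa:G\to\FF_p$ which cuts out the degree $p$ subfield of $\QQ(\mu_{p^2})$ has $\kappa(\sigma)\ne0$. The element $\chi_1(1+\epsilon\kappa)\oplus\chi_2$ of $\tan_0(S^\ell)$ is therefore non-zero on $\theta-h_\ell(uv)$, and hence on $F$. After exchanging $T_1$ and $T_2$ if necessary, consider the endomorphism of $P(2,2,2)$ which sends $T_2$ to $F$ and fixes the other variables. It is surjective by Lemma~\ref{surjlem}, so it is an automorphism. We may thus take $F=T_2$.

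By Theorem~\ref{thmb}, the ring $\Rl$ is flat over $W$. So we may invert $p$ to prove that it is reduced and to count its minimal primes. Since $h_p(0)=p$, the ring $\Rl[1/p]$ is the product of its quotients by $X_3$ and by $h_p(X_3)$.

The first factor is
$$W[[T_1,T_2,Z,X_1,X_2]][1/p]/(X_1X_2,\ T_2X_1,\ (T_2-p)X_2).$$
Where $T_2$ is invertible, its equations are $X_1=(T_2-p)X_2=0$. Where $T_2-p$ is invertible, they are $X_2=T_2X_1=0$. So this factor is reduced, with minimal primes $(X_1,X_2)$, $(T_2,X_2)$ and $(T_2-p,X_1)$.

In the second factor $X_3$ is invertible, so $T_2=0$. The polynomial $h_p$ is Eisenstein, so $\mathcal O=W[[X_3]]/(h_p(X_3))$ is a discrete valuation ring with uniformizer $X_3$. The factor is
$$\mathcal O[[T_1,Z,X_1,X_2]][1/p]/(X_1X_2-ZX_3).$$
It is a domain, because the initial form of $X_1X_2-ZX_3$ is an irreducible quadric. This gives the fourth minimal prime.
\end{proof}

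{\bf Example:} Let $p=3$, $N=1$, $\ell=2$ and $\rhob_0=\omega_3\oplus1$. Kummer theory gives $m=n=1$, and $h_3(z)=3+4z$. So the pseudo-deformation ring of $\rhob_0$ for $G_{\QQ,6}$ is
$$\frac{\ZZ_3[[T_1,T_2,Z,X_1,X_2,X_3]]}{\bigl(X_1X_2-ZX_3,\ T_2X_1,\ T_2X_3,\ (T_2-3-4X_3)X_2,\ (3+4X_3)X_3\bigr)}.$$

\end{document}
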